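\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Dixmier traces and wavelet eigenspaces for higher-rank graphs without irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study the Pearson--Bellissard spectral triples which Farsi, Gillaspy, Julien, Kang and Packer attached to a finite strongly connected $k$-graph, without their assumptions that the product of the adjacency matrices be irreducible and that each vertex receive two edges of each color. We first compute the measure induced by the Dixmier trace, and characterize the functions for which the trace formula holds, both for Dixmier traces and for all normalized traces. The measure need not be a multiple of the Perron--Frobenius measure $M$, and we classify the groups of periods which force it to be one. We then show that the Laplace--Beltrami operators $\Delta_s$ are nevertheless always diagonalized by a refinement of the wavelet decomposition. Finally, we prove that the wavelet spaces are spectral subspaces of $\Delta_s$, apart from finitely many values of the dimension and a countable set of $s$ which is bounded below. Both exceptions occur, and the second can be dense in an interval.
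\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 46L05, 46L87, 58J42, 42C40.

\tableofcontents

\section{Introduction}

The infinite path space of a higher-rank graph carries a measure, and a wavelet decomposition, which come from Perron--Frobenius theory. It also carries spectral triples, which produce a measure and a family of Laplacians of their own. In this paper we determine how the two structures are related, for every finite strongly connected higher-rank graph with infinitely many infinite paths.

In Connes' noncommutative geometry \cite{Co}, integration is performed by a Dixmier trace; see \cite{GI,Sh} for integral formulas of this kind on fractals. Pearson and Bellissard \cite{PB} built spectral triples on any ultrametric Cantor set from its tree of balls, and derived from them a measure and Laplace--Beltrami operators $\Delta_s$, $s\in\R$. Julien and Savinien \cite{JS} diagonalized these operators, with one space $E_\gamma$ of eigenvectors for each node $\gamma$ of the tree. They also computed the measure for stationary Bratteli diagrams with a primitive matrix. Related triples for primitive matrices are studied in \cite{KS}.

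Higher-rank graphs, or $k$-graphs, are due to Kumjian and Pask \cite{KP}. Let $\Lambda$ be a finite strongly connected $k$-graph with adjacency matrices $A_1,\dots,A_k$. An Huef, Laca, Raeburn and Sims \cite{aHLRS} constructed a probability measure $M$ on $\Lambda^\infty$. Farsi, Gillaspy, Kang and Packer \cite{FGKP} used a representation of $C^*(\Lambda)$ to obtain a wavelet decomposition
\begin{equation}\label{eq:wav}
L^2(\Lambda^\infty,M)=\V_0\oplus\bigoplus_{n\ge0}\W_n .
\end{equation}

Our starting point is the work of Farsi, Gillaspy, Julien, Kang and Packer \cite{FGJKP}, who defined Pearson--Bellissard triples of dimension $\delta\in(0,1)$ on $\Lambda^\infty$. Their main results assume two conditions:
\begin{itemize}
\item[(H)] every vertex receives at least two edges of each color;
\item[(I)] the matrix $A=A_1\cdots A_k$ is irreducible.
\end{itemize}
Under these, the normalized Dixmier trace measure $\nu_\delta$ equals $M$ \cite[Theorem 3.26]{FGJKP}, and the spaces $E_\gamma$ refine \eqref{eq:wav} \cite[Theorem 4.6]{FGJKP}. Remark 3.27 of \cite{FGJKP} raises the possibility of removing (I) from the first result. The later work of Heo, Kang and Lim \cite{HKL} on heat kernels relies on the same conditions, and we know of no treatment which dispenses with them.

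We drop both conditions and allow $\delta\in(0,1]$. Theorem \ref{thm:trace} gives a measure $\mu_\delta$ for which
\begin{equation}\label{eq:trace}
\varphi\big(\pi_\tau(f)|D|^{-\delta}\big)=\int f\,d\mu_\delta .
\end{equation}
For bounded Borel $f$, this holds for all choice functions $\tau$ and all Dixmier traces $\varphi$ if and only if $f$ is continuous almost everywhere. It holds for all $\tau$ and all normalized traces if and only if $f$ satisfies a Dini condition in mean. This theorem does not even need strong connectivity.

Theorem \ref{thm:density} gives a closed formula for $d\mu_\delta/dM$. The formula involves the finite group $G=\Z^k/(\cP+\Z(1,\dots,1))$, where $\cP$ is generated by the degrees of cycles. It shows that the identity $\nu_\delta=M$ is \emph{false} without (I). For a $2$-graph with three vertices which satisfies (H), we find that $\nu_\delta$ depends on $\delta$ (Example \ref{ex:counter}). By Theorem \ref{thm:class}, (I) is the weakest condition on $\cP$ which guarantees $\nu_\delta=M$ for $\delta<1$. If (H) is assumed, the weakest condition is that the partial sums $0,e_1,e_1+e_2,\dots,e_1+\dots+e_{k-1}$ be equidistributed in $G$. For every $\Lambda$, one can recover $M$ by reading the colors in a different periodic order (Corollary \ref{cor:euler}).

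The wavelet theorem, on the other hand, needs neither condition. Theorem \ref{thm:wavelet} shows that, whether $\Delta_s$ is built from $\nu_\delta$ or from $M$,
\[
\W_n=\bigoplus_{nk\le|\gamma|<(n+1)k}E_\gamma\qquad(n\geq 0).
\]
This does not yet say that $\Delta_s$ determines the wavelet spaces, because different $E_\gamma$ may share an eigenvalue. That possibility is noted, and left undecided, in the proof of \cite[Proposition 4.3]{FGJKP}. Theorem \ref{thm:spectral} shows that every full eigenspace lies in a single summand of \eqref{eq:wav}, provided that $\delta$ avoids a finite set, which is empty under (H), and that $s$ avoids a countable set which is bounded below. Neither proviso can be removed. Even under (H) and (I), the exceptional values of $s$ can be dense in an interval (Theorem \ref{thm:dense}), and they can include the natural value $s=\delta$ (Example \ref{ex:two}).

Several tools are borrowed. The group $\cP$ and the associated partition of the vertices come from Laca, Larsen, Neshveyev, Sims and Webster \cite[Section 6]{LLNSW}. The formula for the eigenvalues of $\Delta_s$, and their affine recursion, come from \cite{JS}. In place of the Jordan form computations of \cite{FGJKP} we use the Poisson equation, a standard device for finite Markov chains.

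Section \ref{sec:graphs} sets up the ultrametrics and the group $G$. Section \ref{sec:traces} proves the trace formula and compares $\nu_\delta$ with $M$. Section \ref{sec:wavelets} treats the Laplace--Beltrami operators and the wavelets.

\section{Higher-rank graphs and their ultrametric path spaces}\label{sec:graphs}

In this section we fix notation, following \cite{KP,FGJKP}, and prove two elementary lemmas. We write $\N=\{0,1,\dots\}$, $\one=(1,\dots,1)\in\N^k$, and $d_t=e_1+\dots+e_t$ for $0\le t\le k$.

\subsection{Weights and the tree of balls}

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that each $\lambda$ of degree $m+n$ factors uniquely as $\lambda'\lambda''$ with $d(\lambda')=m$ and $d(\lambda'')=n$. We write $v\Lambda^nw$ for the set of paths of degree $n$ with range $v$ and source $w$. Paths of degree $e_i$ are \emph{edges of color $i$}, and $A_i(v,w)=\#v\Lambda^{e_i}w$. All our $k$-graphs are finite and have no sources, that is, $0<\#v\Lambda^n<\infty$ for all $v,n$ and $\Lambda^0$ is finite. We call $\Lambda$ \emph{strongly connected} if $v\Lambda w\neq\emptyset$ for all $v,w$. The following is in force throughout.

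\begin{hypothesis}\label{hyp}
We are given $\delta\in(0,1]$ and a strictly positive vector $x$ on $\Lambda^0$ such that $\sum_vx_v=1$, $A_ix=\rho_ix$ for all $i$, and $\rho:=\rho_1\cdots\rho_k>1$.
\end{hypothesis}

If $\Lambda$ is strongly connected, there is a unique positive common eigenvector $x$ with sum $1$, and $\rho_i$ is the spectral radius of $A_i$ \cite[Proposition 3.1 and Lemma 4.1]{aHLRS}. Evaluating $A_ix=\rho_ix$ at a smallest entry of $x$ gives $\rho_i\ge1$. By \eqref{eq:Mw} below, the condition $\rho>1$ excludes only the case where $\Lambda^\infty$ is finite.

The Bratteli diagram of $\Lambda$ reads the colors in the order $1,\dots,k,1,\dots,k,\dots$. Its space $X$ of infinite paths is homeomorphic to $\Lambda^\infty$ \cite[Proposition 2.10]{FGJKP}. Its finite paths $\gamma$ of length $|\gamma|=nk+t$, with $0\le t<k$, are the elements of $\Lambda^{n\one+d_t}$. We call $n$ the \emph{generation} of $\gamma$, write $[\gamma]\subseteq X$ for the cylinder set, and put
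\begin{equation}\label{eq:Mw}
R(\gamma)=\rho^n\rho_1\cdots\rho_t,\qquad M[\gamma]=R(\gamma)^{-1}x_{s(\gamma)},\qquad w(\gamma)=R(\gamma)^{-1/\delta}x_{s(\gamma)}.
\end{equation}
For strongly connected $\Lambda$ these are the measure of \cite{aHLRS} and the weight $w_\delta$ of \cite{FGJKP}. Note that
\begin{equation}\label{eq:wdelta}
w(\gamma)^\delta=M[\gamma]\,x_{s(\gamma)}^{\delta-1}\ge M[\gamma].
\end{equation}
The measure $M$ is the Markov measure defined by the stochastic matrices
\[
P_i(a,b)=\frac{A_i(a,b)\,x_b}{\rho_i\,x_a},\qquad P=P_1\cdots P_k .
\]

The finite paths form a tree under the prefix order $\preceq$, once we add a root $\emptyset$ whose children are the vertices. The root has length and generation $-1$, and $[\emptyset]=X$, $R(\emptyset)=w(\emptyset)=1$. A node is \emph{branching} if it has at least two children. Let $T$ be the set of branching nodes, and $T_n$ the set of those of generation $n$. If $B_i$ denotes the set of vertices which receive at least two edges of color $i$, then a path $\gamma$ of length $nk+i-1$ is branching exactly when $s(\gamma)\in B_i$. Condition (H) says that $B_i=\Lambda^0$ for all $i$.

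For distinct $\xi,\xi'\in X$, their longest common prefix $\xi\wedge\xi'$ belongs to $T$, and we define their distance to be $w(\xi\wedge\xi')$. Implied constants below may depend on $\Lambda$, $x$ and $\delta$.

\begin{lemma}\label{lem:tree}
\begin{itemize}
\item[(a)] For $\gamma$ of generation $n$ we have $M[\gamma]\asymp w(\gamma)^\delta\asymp\rho^{-n}$. There are $O(\rho^n)$ nodes of generation at most $n$.
\item[(b)] There is $L\ge1$ such that every $\lambda\in\Lambda^{n\one}$ has an extension $\hat\lambda\in T$ of generation less than $n+L$ with $[\hat\lambda]=[\lambda]$.
\item[(c)] If $\eta\in T$ and $\eta\prec\gamma$, then $w(\gamma)<w(\eta)$. The space $X$ is an ultrametric Cantor set whose balls are the distinct sets $[\gamma]$, $\gamma\in T$, and $[\gamma]$ has diameter $w(\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:Mw}, since the cylinders of a given length partition $X$. For (b), extend $\lambda$ for as long as the extension is unique. The cylinder, and hence its measure, does not change, so by (a) the generation increases by a bounded amount.

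For (c), write $w(\gamma)=M[\gamma]R(\gamma)^{1-1/\delta}$. Both factors are non-increasing along a path, and the first decreases strictly after a branching node. This gives the first claim, and with it the strong triangle inequality. The closed ball of radius $r>0$ about $\xi$ is $[\gamma]$, where $\gamma$ is the shortest branching prefix of $\xi$ with $w(\gamma)\le r$. By (b) there are no isolated points.
\end{proof}

Thus $T$ is the tree used in \cite{PB}, whether or not (H) holds. Under (H) it consists of all finite paths, as in \cite{FGJKP}, together with the root when $\#\Lambda^0>1$.

\subsection{Periods of strongly connected higher-rank graphs}

Suppose that $\Lambda$ is strongly connected. Perron--Frobenius theory for the opposite $k$-graph gives a strictly positive row vector $y$ with $yA_i=\rho_iy$ for all $i$. We normalize it so that the numbers $m_b=x_by_b$ have sum $1$. Then $mP_i=m$ for all $i$.

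The \emph{group of periods} $\cP\le\Z^k$ is generated by the degrees of the cycles in $\Lambda$. We put $G=\Z^k/(\cP+\Z\one)$, and use the same symbol for an element of $\Z^k$ and for its image in $G$. Parts (a) and (b) of the next lemma are a variant of the results of \cite[Section 6]{LLNSW}.

\begin{lemma}\label{lem:period}
Let $\Lambda$ be strongly connected.
\begin{itemize}
\item[(a)] The group $\cP$ has finite index, and there is a surjection $c:\Lambda^0\to G$ with $c(s(\lambda))=c(r(\lambda))+d(\lambda)$ for all $\lambda\in\Lambda$.
\item[(b)] The matrix $A$ is a direct sum of irreducible matrices, one for each fibre of $c$. In particular, {\rm(I)} holds if and only if $G=0$.
\item[(c)] We have $\sum_{c(b)=C}m_b=1/|G|$ for each $C\in G$.
\item[(d)] If $B_i\neq\emptyset$, then $\rho_i>1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $P_i$ has a strictly positive stationary vector, all its states are recurrent. Hence there is $N\geq1$ such that the monoid $S_a=d(a\Lambda a)$ contains $Ne_i$ for all $i$ and $a$. In particular $N\Z^k\subseteq\cP$. If $\lambda$ is a cycle at $b$, $\alpha\in a\Lambda b$ and $\beta\in b\Lambda a$, then $d(\lambda)=d(\alpha\lambda\beta)-d(\alpha\beta)$. So $S_a$ generates $\cP$. A submonoid of a finite group is a subgroup, and therefore $\cP=S_a+N\Z^k$.

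Fix a vertex $v_0$, and let $c(v)$ be the image of $d(\lambda)$ for any $\lambda\in v_0\Lambda v$. Closing up with a path in $v\Lambda v_0$ shows that this is well defined. It is onto because $\Lambda$ has no sources. This proves (a), and shows that $A(a,b)=0$ unless $c(a)=c(b)$.

Suppose that $c(a)=c(b)$, and take $\lambda\in a\Lambda b$. Then $d(\lambda)+p=j\one$ for some $p\in S_a+N\Z^k$ and $j\in\Z$. For large $l$ we have $p+Nl\one\in S_a$. Preceding $\lambda$ by a cycle of that degree gives $A^{j+Nl}(a,b)>0$, which proves (b).

The matrix $P_i$ moves the fibre over $C$ to the fibre over $C+e_i$, and preserves $m$. Hence all fibres have the same mass, which is (c). Finally, $\rho_i\sum_ay_a=\sum_ay_a\sum_bA_i(a,b)$. Every row sum is at least $1$, and those indexed by $B_i$ are at least $2$. This gives (d).
\end{proof}

Every subgroup of finite index is a group of periods, as the following family shows.

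\begin{example}\label{ex:family}
Let $\cP\le\Z^k$ have finite index, let $F=\Z^k/\cP$, and choose $\rho_1,\dots,\rho_k\in\{2,4\}$. Put $z_0=2$, and $z_a=1$ for $a\in F\setminus\{0\}$. For $a\in F$ and $n\in\N^k$, the number
\[
N(a,n)=\rho_1^{n_1}\cdots\rho_k^{n_k}\,z_a/z_{a+n}
\]
is a positive integer, and $N(a,n+n')=N(a,n)N(a+n,n')$. Let $\Lambda$ consist of the triples $(a,n,j)$ with $0\le j<N(a,n)$. Such a triple has range $a$, source $a+n$ and degree $n$, and composition is given by
\[
(a,n,j)(a+n,n',j')=\big(a,\ n+n',\ jN(a+n,n')+j'\big).
\]
This is associative, and unique factorization is division with remainder. So $\Lambda$ is a strongly connected $k$-graph with vertex set $F$ and group of periods $\cP$. The only nonzero entries of $A_i$ are $A_i(a,a+e_i)=\rho_iz_a/z_{a+e_i}$. Hence $x_a$ is proportional to $z_a$ and $y_a$ to $1/z_a$, and we may take $c$ to be the quotient map $F\to G$. If all $\rho_i$ equal $4$, then (H) holds.
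\end{example}

\section{Spectral triples and their traces}\label{sec:traces}

We first recall the spectral triples and the facts about traces that we need. We then prove \eqref{eq:trace} under Hypothesis \ref{hyp} alone, and finally identify $\mu_\delta$ for strongly connected $\Lambda$.

\subsection{A review of the spectral triples and of singular traces}

A \emph{choice function} $\tau$ assigns to each $\gamma\in T$ a pair of points $\tau_\pm(\gamma)\in X$ with $\tau_+(\gamma)\wedge\tau_-(\gamma)=\gamma$. On $\mathcal H=\ell^2(T)\otimes\C^2$ put
\[
\pi_\tau(f)=\bigoplus_{\gamma\in T}\begin{pmatrix}f(\tau_+(\gamma))&0\\0&f(\tau_-(\gamma))\end{pmatrix},\qquad
D=\bigoplus_{\gamma\in T}\frac1{w(\gamma)}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
With the Lipschitz functions as algebra, this is the spectral triple of \cite[Proposition 8]{PB}. The formula for $\pi_\tau(f)$ makes sense for any bounded $f$. Under (H) we recover the triple of \cite{FGJKP}, up to the two dimensions contributed by the root, which affect none of the traces below.

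Let $\mathcal L_{1,\infty}$ be the ideal of compact operators whose singular values are $O(1/j)$. A \emph{normalized trace} is a unitarily invariant linear functional on $\mathcal L_{1,\infty}$ which takes the value $1$ on $\mathrm{diag}(1,\frac12,\frac13,\dots)$. Write $\Sigma_N(K)$ for the sum of the first $N$ eigenvalues of $K$, in order of decreasing modulus. We use two facts.
\begin{itemize}
\item[(T1)] A Dixmier trace is a normalized trace. Its value on a positive operator $K$ lies between the lower and upper limits of $\Sigma_N(K)/\log N$.
\item[(T2)] All normalized traces take the value $z$ on $K\in\mathcal L_{1,\infty}$ if and only if $\Sigma_N(K)=z\log N+O(1)$.
\end{itemize}
The first is immediate from the definition of Dixmier traces \cite{Co,LSZ}. For the second see \cite[Theorems 5.7.6 and 10.1.3]{LSZ} or \cite[Section 2.3]{CRSZ}.

\begin{lemma}\label{lem:sums}
Let $K$ be a real diagonal operator on $\mathcal H$ whose entries in generation $n$ are $O(\rho^{-n})$, and let $a_n$ be the sum of those entries. Then $K\in\mathcal L_{1,\infty}$, and
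\[
\Sigma_N(K)=\sum_{0\le n<n(N)}a_n+O(1),\qquad\text{where } n(N)=\lfloor\log N/\log\rho\rfloor .
\]
\end{lemma}

\begin{proof}
Deleting the $O(\rho^n)$ entries of generation less than $n$ leaves an operator of norm $O(\rho^{-n})$, so $K\in\mathcal L_{1,\infty}$. Now take $n=n(N)$, and compare the set of $N$ entries of largest modulus with the set of entries of generation less than $n$. Both sets have $O(N)$ elements. An entry in the first set only is $O(\rho^{-n})=O(1/N)$. An entry in the second set only is bounded by the $N$th singular value, which is also $O(1/N)$.
\end{proof}

\subsection{The trace formula}

Define a function $g$ on $\Lambda^0$ by
\[
g=\sum_{i=1}^kP_1\cdots P_{i-1}\,g_i,\qquad g_i(b)=x_b^{\delta-1}\chi_{B_i}(b).
\]
By \eqref{eq:wdelta} and the Markov property, for $\lambda\in\Lambda^{n\one}$ and $j\ge0$ we have
\begin{equation}\label{eq:gen}
\sum_{\gamma\in T_{n+j},\ \gamma\succeq\lambda}w(\gamma)^\delta=M[\lambda]\,(P^jg)(s(\lambda)).
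\end{equation}
The powers of $P$ are bounded, so $\R^{\Lambda^0}=\ker(1-P)\oplus\operatorname{ran}(1-P)$. The projection $\Pi$ onto the first summand is the Ces\`aro limit of the powers $P^n$. With $u=\Pi g$ we can therefore write
\begin{equation}\label{eq:poisson}
g=u+g'-Pg'
\end{equation}
for some function $g'$. Lemma \ref{lem:tree}(b), \eqref{eq:wdelta} and \eqref{eq:gen} give $\sum_{j<L}P^jg\ge1$. Applying $\Pi$ gives $u\ge1/L$. Since $Pu=u$, the formula
\begin{equation}\label{eq:mu}
\mu_\delta[\lambda]=\frac{2}{\log\rho}\,M[\lambda]\,u(s(\lambda))\qquad(\lambda\in\Lambda^{n\one},\ n\in\N)
\end{equation}
defines a finite measure on $X$ with $\mu_\delta\asymp M$. We put $\nu_\delta=\mu_\delta/\mu_\delta(X)$.

For a bounded real function $f$, let $\osc(f,E)=\sup_Ef-\inf_Ef$, and put
\[
o_n(f)=\sum_{\lambda\in\Lambda^{n\one}}M[\lambda]\osc(f,[\lambda]).
\]
This sequence decreases to the integral of the pointwise oscillation of $f$. So it tends to zero exactly when $f$ is continuous $M$-almost everywhere. For H\"older continuous $f$ it decays exponentially.

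\begin{thm}\label{thm:trace}
Assume Hypothesis \ref{hyp}, and let $f$ be a bounded real Borel function on $X$. Then $\pi_\tau(f)|D|^{-\delta}\in\mathcal L_{1,\infty}$, and the following hold.
\begin{itemize}
\item[(a)] Equation \eqref{eq:trace} holds for all $\tau$ and all Dixmier traces $\varphi$ if and only if $o_n(f)\to0$.
\item[(b)] Equation \eqref{eq:trace} holds for all $\tau$ and all normalized traces $\varphi$ if and only if $\sum_no_n(f)<\infty$.
\item[(c)] If $o_n(f)\to0$, then $\lim_{z\searrow\delta}(z-\delta)\Tr(\pi_\tau(f)|D|^{-z})=\delta\int f\,d\mu_\delta$.
\end{itemize}
In particular the spectral triple has dimension $\delta$, and $X$ is $\zeta$-regular in the sense of \cite{PB}, with associated probability measure $\nu_\delta$.
\end{thm}

\begin{proof}
Lemma \ref{lem:sums} applies to $\pi_\tau(f)|D|^{-\delta}$, with
\[
a_n=a_n^\tau=\sum_{\gamma\in T_n}w(\gamma)^\delta\big(f(\tau_+(\gamma))+f(\tau_-(\gamma))\big).
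\]
Abbreviate $o_n=o_n(f)$. We claim that
\begin{equation}\label{eq:key}
\sum_{n<N}a^\tau_n=N\log\rho\int f\,d\mu_\delta+O\Big(\|f\|_\infty+\sum_{n<N}o_n\Big).
\end{equation}
For a function $\phi$ on $\Lambda^0$, put
\[
I_n(\phi)=\sum_{\lambda\in\Lambda^{n\one}}M[\lambda]\,\phi(s(\lambda))\inf_{[\lambda]}f .
\]
Replacing a value of $f$ on $[\lambda]$ by the infimum changes it by at most $\osc(f,[\lambda])$. Hence \eqref{eq:gen}, \eqref{eq:mu} and the Markov property give, respectively,
\begin{gather*}
a_n^\tau=2I_n(g)+O(o_n),\qquad 2I_n(u)=\log\rho\int f\,d\mu_\delta+O(o_n),\\
I_n(Pg')=I_{n+1}(g')+O(o_n).
\end{gather*}
By \eqref{eq:poisson},
\[
a_n^\tau=\log\rho\int f\,d\mu_\delta+2I_n(g')-2I_{n+1}(g')+O(o_n).
\]
Summing over $n<N$ proves \eqref{eq:key}.

If $\sum o_n<\infty$, then \eqref{eq:key} and Lemma \ref{lem:sums} give $\Sigma_N=\log N\int f\,d\mu_\delta+O(1)$, and (T2) applies. If $o_n\to0$, the error is $o(\log N)$. Then (T1) gives \eqref{eq:trace} when $f\ge0$, and the general case follows by adding a constant to $f$.

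For the converses we construct two choice functions. Given $\gamma\in T$, select a child on whose cylinder the oscillation of $f$ is largest, and call that oscillation $\theta(\gamma)$. Choose $\tau_+(\gamma)$ and $\tau'_+(\gamma)$ in this cylinder with $f(\tau_+(\gamma))-f(\tau_+'(\gamma))\ge\theta(\gamma)/2$. Choose $\tau_-(\gamma)=\tau'_-(\gamma)$ in the cylinder of another child. The operator $K=(\pi_\tau(f)-\pi_{\tau'}(f))|D|^{-\delta}$ is then positive.

Let $\lambda\in\Lambda^{n\one}$. Every cylinder of length $(n+L)k$ inside $[\lambda]$ lies in the cylinder of a child of $\hat\lambda$, and $w(\hat\lambda)^\delta\ge M[\lambda]$. Therefore
\[
\sum_{j=n}^{n+L-1}(a_j^\tau-a_j^{\tau'})\ge\frac12\sum_{\lambda\in\Lambda^{n\one}}M[\lambda]\,\theta(\hat\lambda)\ge\frac12\,o_{n+L},
\]
and so
\[
\sum_{n<N}(a_n^\tau-a_n^{\tau'})\ge\frac1{2L}\sum_{L\le n<N}o_n .
\]
If $o_n\not\to0$, then $\liminf\Sigma_N(K)/\log N>0$ by Lemma \ref{lem:sums}, and no Dixmier trace vanishes on $K$. If $\sum o_n=\infty$, then $\Sigma_N(K)$ is unbounded, and by (T2) some normalized trace does not vanish on $K$. In either case \eqref{eq:trace} fails for $\tau$ or for $\tau'$.

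For (c), put $z=\delta(1+\epsilon)$. On $T_n$ we have $w(\gamma)^{\delta\epsilon}=\rho^{-n\epsilon}(1+O(\epsilon))$, uniformly in $n$, and $\sum_{\gamma\in T_n}w(\gamma)^\delta=O(1)$. Hence $\Tr(\pi_\tau(f)|D|^{-z})=\sum_n\rho^{-n\epsilon}a^\tau_n+O(1)$ as $\epsilon\searrow0$. By \eqref{eq:key}, the Ces\`aro means of $a_n^\tau$ converge to $\log\rho\int f\,d\mu_\delta$. The Abel means have the same limit, which gives (c). The last assertion follows from (c), because $\mu_\delta(X)>0$.
\end{proof}

\subsection{The Dixmier trace measure and the measure $M$}

\begin{thm}\label{thm:density}
Let $\Lambda$ be strongly connected. Then $\mu_\delta=h_\delta(c(v))\,M$ on each cylinder $[v]$, $v\in\Lambda^0$, where
\begin{equation}\label{eq:h}
h_\delta(C)=\frac{2|G|}{\log\rho}\ \sum_{i=1}^k\ \sum_{\substack{b\in B_i\\ c(b)=C+d_{i-1}}}y_b\,x_b^\delta\qquad(C\in G).
\end{equation}
In particular, $\nu_\delta=M$ if and only if $h_\delta$ is constant on $G$.
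\end{thm}

\begin{proof}
By Lemma \ref{lem:period}(b) and (c), $P$ restricts on each fibre of $c$ to an irreducible stochastic matrix with stationary probability vector $|G|m$. So for $c(v)=C$ we have $u(v)=|G|\sum_{c(a)=C}m_a\,g(a)$. The matrix $P_1\cdots P_{i-1}$ preserves $m$ and translates the fibres by $d_{i-1}$. Hence
\[
\sum_{c(a)=C}m_a\,(P_1\cdots P_{i-1}g_i)(a)=\sum_{c(b)=C+d_{i-1}}m_b\,g_i(b).
\]
Since $m_bg_i(b)=y_bx_b^\delta\chi_{B_i}(b)$, we get $2u(v)/\log\rho=h_\delta(C)$. For $\lambda\in\Lambda^{n\one}$ we have $c(s(\lambda))=c(r(\lambda))$, so the theorem follows from \eqref{eq:mu}.
\end{proof}

\begin{cor}\label{cor:equal}
Let $\Lambda$ be strongly connected. Then $\nu_\delta=M$ in each of these cases:
\begin{itemize}
\item[(a)] {\rm(I)} holds;
\item[(b)] {\rm(H)} holds, and all elements of $G$ occur equally often among $d_0,\dots,d_{k-1}$;
\item[(c)] {\rm(H)} holds and $\delta=1$.
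\end{itemize}
In general, the set of $\delta$ with $\nu_\delta=M$ is either finite or all of $(0,1]$.
\end{cor}

\begin{proof}
In case (a), $G=0$. In case (b), the double sum in \eqref{eq:h} equals $(k/|G|)\sum_by_bx_b^\delta$. In case (c) it equals $k/|G|$, by Lemma \ref{lem:period}(c). Finally, $h_\delta(C)-h_\delta(C')$ is a real linear combination of the functions $\delta\mapsto x_b^\delta$. Such a function vanishes identically or has finitely many real zeros.
\end{proof}

\begin{example}[Continuation of Example \ref{ex:family}]\label{ex:counter}
Take $k=2$, $\rho_1=\rho_2=4$ and $\cP=\{n:n_1\equiv n_2 \bmod 3\}$. Then $F=G=\Z/3$ with $e_1=1$ and $e_2=-1$, and
\[
A_1=\begin{pmatrix}0&8&0\\0&0&4\\2&0&0\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&0&8\\2&0&0\\0&4&0\end{pmatrix},\qquad x=\Big(\frac12,\frac14,\frac14\Big).
\]
Condition (H) holds, and $A_1A_2$ is $16$ times the identity. One sees directly that the paths with range $a$ in any one generation contribute $x_a(x_a^{\delta-1}+x_{a+1}^{\delta-1})$ to $\sum w(\gamma)^\delta$. With $q=2^{\delta-1}$, it follows that
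\[
\big(\nu_\delta[0],\nu_\delta[1],\nu_\delta[2]\big)=\frac{(2+2q,\ 2,\ 1+q)}{5+3q}.
\]
These measures are distinct for distinct $\delta$, and none with $\delta<1$ equals $M$. So (I) cannot be deleted from \cite[Theorems 3.26 and 3.28]{FGJKP}.
\end{example}

We now show that Corollary \ref{cor:equal}(a) and (b) are optimal for every group of periods.

\begin{thm}\label{thm:class}
Fix $\delta\in(0,1)$ and a subgroup $\cP\le\Z^k$ of finite index, and let $G=\Z^k/(\cP+\Z\one)$. Consider the strongly connected $k$-graphs with $\rho>1$ and group of periods $\cP$.
\begin{itemize}
\item[(a)] All of them satisfy $\nu_\delta=M$ if and only if $G=0$.
\item[(b)] All of those for which {\rm(H)} holds satisfy $\nu_\delta=M$ if and only if all elements of $G$ occur equally often among $d_0,\dots,d_{k-1}$. For $k=2$ this means that $|G|\le2$.
\end{itemize}
\end{thm}

\begin{proof}
Sufficiency is Corollary \ref{cor:equal}. For necessity, take the $k$-graph of Example \ref{ex:family} with all $\rho_i=4$, which satisfies (H). There $y_bx_b^\delta$ is proportional to $z_b^{\delta-1}$. So $h_\delta(C)$ is proportional to
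\begin{equation}\label{eq:model}
k\frac{|F|}{|G|}-(1-2^{\delta-1})\,\#\{0\le t<k: d_t=-C\}.
\end{equation}
This is constant only if the $d_t$ are equidistributed. When $k=2$, the group $G$ is generated by $d_1$, so equidistribution of $d_0,d_1$ means $|G|\le2$. This proves (b), and also (a) when the $d_t$ are not equidistributed.

Suppose that they are equidistributed and $G\ne0$. Choose $i$ with $e_i\notin\cP$, and change $\rho_i$ to $2$. Now $B_i=F\setminus\{-e_i\}$, while $B_j=F$ for $j\ne i$. This subtracts $1$ from the constant \eqref{eq:model} for exactly one $C\in G$, so $h_\delta$ is not constant.
\end{proof}

The obstruction comes from the order in which the colors are read. Given a word $i_1\dots i_l$ which contains every color, we can form the Bratteli diagram that reads the colors periodically according to this word. We define the weights by \eqref{eq:Mw}, with $R(\gamma)=\prod_i\rho_i^{d(\gamma)_i}$. The diagrams of \cite[Remark 4.8]{FGJKP} are of this kind.

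\begin{cor}\label{cor:euler}
For every strongly connected $\Lambda$ there is a word of length $k\,[\Z^k:\cP]$ whose spectral triples satisfy $\nu_\delta=M$ for all $\delta\in(0,1]$.
\end{cor}

\begin{proof}
Let $F=\Z^k/\cP$. Consider the directed graph on $F$ with an edge $(a,i)$ from $a$ to $a+e_i$ for each $a$ and $i$. It is connected, and all in-degrees and out-degrees equal $k$. So it has an Eulerian circuit starting at $0$. Let $i_1\dots i_l$ be the colors along this circuit, and define $\psi:\Z^l\to\Z^k$ by $\psi(e_t)=e_{i_t}$.

The diagram of the word, with its weights and its measure $M$, is the usual diagram of the pullback $l$-graph $\Lambda'=\{(\lambda,n)\in\Lambda\times\N^l:d(\lambda)=\psi(n)\}$ of \cite{KP}. This $l$-graph is strongly connected and has the same vectors $x$ and $y$. Its group of periods is mapped onto $\cP$ by $\psi$. It also contains $\ker\psi$, because a cycle of color $i_t=i_{t'}$ has two lifts whose degrees differ by $e_t-e_{t'}$. So it equals $\psi^{-1}(\cP)$.

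The circuit is closed, so $\psi(1,\dots,1)\in\cP$, and $\psi$ identifies the group $G$ of $\Lambda'$ with $F$. The pairs $(\psi(e_1+\dots+e_{t-1}),i_t)$ run exactly once through $F\times\{1,\dots,k\}$. Hence the double sum in \eqref{eq:h} for $\Lambda'$ equals $\sum_{i=1}^k\sum_{b\in B_i}y_bx_b^\delta$, which does not depend on $C$.
\end{proof}

\section{Laplace--Beltrami eigenspaces and wavelets}\label{sec:wavelets}

In this section we show that the wavelet theorem of \cite{FGJKP} holds without (H) and (I). We then ask when the wavelet spaces can be recovered from $\Delta_s$ itself.

\subsection{The operators $\Delta_s$ and their eigenvalues}

Let $\nu$ be a probability measure on $X$ with full support. For a node $\gamma$ and a child $\gamma'$ of $\gamma$, put
\[
p(\gamma')=\frac{\nu[\gamma']}{\nu[\gamma]},\qquad \kappa(\gamma)=1-\sum_{\gamma'}p(\gamma')^2 .
\]
The set $\{(\xi,\xi'):\xi\wedge\xi'=\gamma\}$ has $\nu\times\nu$-measure $\kappa(\gamma)\nu[\gamma]^2$. As in \cite{PB,FGJKP}, choose $\tau$ at random, by drawing the pairs $(\tau_+(\gamma),\tau_-(\gamma))$ independently from the normalized restrictions of $\nu\times\nu$ to these sets. For locally constant $f$ and $s\in\R$, the expectation of $\frac12\Tr(|D|^{-s}[D,\pi_\tau(f)]^*[D,\pi_\tau(f)])$ is
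\[
Q_s(f,f)=\sum_{\gamma\in T}\frac{w(\gamma)^{s-2}}{\kappa(\gamma)\nu[\gamma]^2}\iint_{\xi\wedge\xi'=\gamma}|f(\xi)-f(\xi')|^2\,d\nu(\xi)\,d\nu(\xi').
\]
We let $\Delta_s$ be the non-negative operator on $L^2(X,\nu)$ associated with the closure of $Q_s$.

Let $E_\gamma$ consist of the functions which vanish off $[\gamma]$, are constant on the cylinder of each child of $\gamma$, and have $\nu$-integral zero. It is nonzero exactly when $\gamma\in T$. For $\eta\prec\gamma$, let $\eta^+$ be the child of $\eta$ which is a prefix of $\gamma$. The next result is \cite[Theorem 4.3]{JS}. We include the short proof, since we need it for a general measure.

\begin{prop}\label{prop:eigen}
There is an orthogonal decomposition $L^2(X,\nu)=\C1\oplus\bigoplus_{\gamma\in T}E_\gamma$. The operator $\Delta_s$ vanishes on the constants, and acts on $E_\gamma$ as the positive scalar
\begin{equation}\label{eq:eig}
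\ell_\gamma(s)=\frac{2\,w(\gamma)^{s-2}}{\kappa(\gamma)\nu[\gamma]}+\sum_{\eta\in T,\ \eta\prec\gamma}\frac{2\,(1-p(\eta^+))\,w(\eta)^{s-2}}{\kappa(\eta)\nu[\eta]} .
\end{equation}
\end{prop}

\begin{proof}
Among the functions constant on cylinders of length $j+1$, the orthogonal complement of those constant on cylinders of length $j$ is $\bigoplus_{|\gamma|=j}E_\gamma$. So the constants and the $E_\gamma$ are mutually orthogonal, and they span the locally constant functions.

Let $f\in E_\gamma$, and let $f'$ be locally constant. By symmetry,
\[
Q_s(f',f)=\sum_{\eta\in T}\frac{2w(\eta)^{s-2}}{\kappa(\eta)\nu[\eta]^2}\int\overline{f'(\xi)}\int_{\{\xi':\,\xi\wedge\xi'=\eta\}}\big(f(\xi)-f(\xi')\big)\,d\nu(\xi')\,d\nu(\xi).
\]
Since $f$ has integral zero, the inner integral is $\nu[\gamma]f(\xi)$ if $\eta=\gamma$, and $(\nu[\eta]-\nu[\eta^+])f(\xi)$ if $\eta\prec\gamma$. For all other $\eta$ it vanishes, because $f$ is constant on $[\eta]$. Thus $Q_s(f',f)=\ell_\gamma(s)\langle f',f\rangle$. So $Q_s$ is diagonal, hence closable, and the proposition follows.
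\end{proof}

\subsection{The wavelet decomposition}

Put $\V_n=\operatorname{span}\{\chi_{[\lambda]}:\lambda\in\Lambda^{n\one}\}$, and let $\W_n$ be the orthogonal complement of $\V_n$ in $\V_{n+1}$ with respect to $M$. For strongly connected $\Lambda$ these are the wavelet spaces of \cite[Theorem 4.2]{FGKP}, obtained from $\W_0$ by the scaling and translation operators of $C^*(\Lambda)$; see \cite[Proposition 4.5]{FGJKP}.

\begin{thm}\label{thm:wavelet}
Let $\Lambda$ be strongly connected with $\rho>1$, let $\delta\in(0,1]$, and let $\nu$ be either $\nu_\delta$ or $M$. Then
\begin{equation}\label{eq:refine}
\V_0=\C1\oplus E_\emptyset,\qquad \W_n=\bigoplus_{\gamma\in T_n}E_\gamma\quad\text{for all }n\ge0 .
\end{equation}
More generally, under Hypothesis \ref{hyp} alone, a probability measure $\nu$ of full support satisfies \eqref{eq:refine} if and only if it is a constant multiple of $M$ on each $[v]$, $v\in\Lambda^0$.
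\end{thm}

\begin{proof}
By Theorem \ref{thm:density}, it is enough to prove the second assertion. The proof of Proposition \ref{prop:eigen} shows that $\V_0=\C1\oplus E_\emptyset$ always holds, and that
\[
\bigoplus_{\gamma\in T_n}E_\gamma=\Big\{f\in\V_{n+1}:\int_{[\lambda]}f\,d\nu=0\text{ for all }\lambda\in\Lambda^{n\one}\Big\}.
\]
The space $\W_n$ has the same description with $M$ in place of $\nu$. Two nonzero functionals have the same kernel exactly when they are proportional. So the two spaces agree if and only if $\nu[\lambda']/M[\lambda']=\nu[\lambda]/M[\lambda]$ whenever $\lambda'\in\Lambda^{(n+1)\one}$ extends $\lambda\in\Lambda^{n\one}$. This holds for all $n$ if and only if $\nu[\lambda]/M[\lambda]$ depends only on $r(\lambda)$.
\end{proof}

\begin{example}
Strong connectivity cannot be omitted from the first assertion. Take $k=1$ and $\delta<1$, with
\[
A=\begin{pmatrix}0&1&1\\0&2&0\\0&0&2\end{pmatrix},\qquad x=\tfrac19(3,2,4),\qquad\rho=2 .
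\]
The last two vertices are absorbing for $P$, so $u$ takes the distinct values $(2/9)^{\delta-1}$ and $(4/9)^{\delta-1}$ on them. By \eqref{eq:mu}, $\nu_\delta$ is not a multiple of $M$ on the cylinder of the first vertex.
\end{example}

\subsection{Wavelet spaces as spectral subspaces}

From now on $\Lambda$ is strongly connected and $\nu\in\{\nu_\delta,M\}$. Then $\nu[\gamma]/M[\gamma]$ depends only on $r(\gamma)$, and for an edge $e$ of color $i$ we have
\begin{equation}\label{eq:p}
p(\gamma e)=\frac{x_{s(e)}}{\rho_i\,x_{r(e)}} .
\end{equation}
Call $s\in\R$ \emph{exceptional} if some eigenspace of $\Delta_s$ is contained in none of $\V_0,\W_0,\W_1,\dots$. By Proposition \ref{prop:eigen} and Theorem \ref{thm:wavelet}, this means that $\ell_\gamma(s)=\ell_\eta(s)$ for two nodes of $T$ in different generations. If $s$ is not exceptional, the projections onto $\V_0$ and the $\W_n$ are spectral projections of $\Delta_s$.

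\begin{thm}\label{thm:spectral}
There is a finite set $Z\subset(0,1]$, which depends only on $\Lambda$ and is empty if {\rm(H)} holds, with the following property. For every $\delta\in(0,1]\setminus Z$, the set of exceptional $s$ is countable and bounded below.
\end{thm}

\begin{proof}
If (H) holds, put $Z=\emptyset$. Otherwise, let $Z$ be the set of $\delta$ for which $w(\gamma)=w(\eta)$ for some $\gamma,\eta\in T$ with $0\le|\gamma|<|\eta|$. Since $\gamma$ is branching, Lemma \ref{lem:period}(d) shows that $r=R(\eta)/R(\gamma)>1$. The equality of weights reads $r^{1/\delta}=x_{s(\eta)}/x_{s(\gamma)}$, and it forces $r\le\max x/\min x$. Only finitely many ratios $r$ obey this bound. Each of them determines at most one $\delta$ for each pair of vertices, so $Z$ is finite.

Fix $\delta\notin Z$, and let $\Omega=w(T)$. By Lemma \ref{lem:tree}(c), the branching prefixes of a node have distinct weights. So we can write \eqref{eq:eig} as
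\[
\ell_\gamma(s)=\sum_{t\in\Omega}\beta_\gamma(t)\,t^{\,s-2-\delta},
\]
where $\beta_\gamma(t)>0$ if $t$ is the weight of a branching prefix of $\gamma$ (possibly $\gamma$ itself), and $\beta_\gamma(t)=0$ otherwise. For a prefix $\eta\neq\emptyset$, the coefficient $\beta_\gamma(w(\eta))$ is
\[
\frac{2\,x_{s(\eta)}^{\delta-1}}{\kappa(\eta)}\cdot\frac{M[\eta]}{\nu[\eta]},
\]
multiplied by $1-p(\eta^+)$ if $\eta\ne\gamma$. In view of \eqref{eq:p}, all the numbers $\beta_\gamma(t)$ lie in one finite subset of $[0,\infty)$. Let $b$ be its largest element, and $\epsilon$ the least distance between two of its elements.

Let $\gamma,\eta\in T$ have different lengths. We claim that $\beta_\gamma\ne\beta_\eta$. Under (H), the supports of these two functions have different cardinalities. Otherwise, the least elements of the supports are $w(\gamma)$ and $w(\eta)$. These differ, by the choice of $\delta$ or, if one node is the root, by Lemma \ref{lem:tree}(c). Thus $\ell_\gamma-\ell_\eta$ is a nonzero finite linear combination of real exponentials in $s$, and it has finitely many real zeros. Since $T$ is countable, so is the exceptional set.

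It remains to bound these zeros from below, uniformly in $\gamma$ and $\eta$. The set $\Omega$ lies in finitely many geometric progressions of ratio $\rho^{-1/\delta}$. So there is $\theta<1$ such that $t/t'\le\theta$ whenever $t<t'$ in $\Omega$. Let $t_0$ be the least point at which $\beta_\gamma$ and $\beta_\eta$ differ. For $s<2+\delta$ we get
\[
|\ell_\gamma(s)-\ell_\eta(s)|\ge t_0^{\,s-2-\delta}\Big(\epsilon-b\sum_{j\ge1}\theta^{\,j(2+\delta-s)}\Big).
\]
The bracket does not depend on $\gamma$ or $\eta$, and it is positive for all sufficiently negative $s$.
\end{proof}

Our last theorem shows that ``countable'' cannot be improved to ``discrete'', or even to ``nowhere dense''. For a cycle $\alpha\in v\Lambda^{l\one}v$ with $l\ge1$, put
\[
J(\alpha)=\sum_{\eta\in T,\ v\preceq\eta\prec\alpha}x_{s(\eta)}^{\delta-1}\,\frac{1-p(\eta^+)}{\kappa(\eta)} .
\]
The sum is not empty, since $M[\alpha]<M[v]$.

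\begin{thm}\label{thm:dense}
Suppose that $J(\alpha_0)<J(\alpha_1)$ for two cycles $\alpha_0,\alpha_1\in v\Lambda^{l\one}v$. Then the exceptional set is dense in $(s_1,2+\delta)$ for some $s_1<2+\delta$.
\end{thm}

\begin{proof}
The contribution of the root to \eqref{eq:eig} is the same for all $\gamma\in T$ with range $v$. Let $\tilde\ell_\gamma$ be what remains after removing it. Prefixing such a path by $\alpha_i$ multiplies $w$ by $\rho^{-l/\delta}$ and $\nu$ by $\rho^{-l}$, and preserves $p$ and $\kappa$. This gives the recursion
\[
\tilde\ell_{\alpha_i\gamma}(s)=b_i(s)+\Theta(s)\,\tilde\ell_\gamma(s),\qquad \Theta(s)=\rho^{\,l(2+\delta-s)/\delta}.
\]
Here $b_i(s)$ is the sum of the terms of \eqref{eq:eig} with $v\preceq\eta\prec\alpha_i$. By \eqref{eq:wdelta}, $b_i(2+\delta)=2J(\alpha_i)M[v]/\nu[v]$.

Fix $\gamma_0\in T$ with range $v$. For a sequence $\sigma=(\sigma_j)_{j\ge1}$ of zeros and ones, let $\gamma(\sigma,n)=\alpha_{\sigma_n}\cdots\alpha_{\sigma_1}\gamma_0$. For $s<2+\delta$ the recursion gives
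\[
\lim_{n\to\infty}\Theta^{-n}\tilde\ell_{\gamma(\sigma,n)}=\tilde\ell_{\gamma_0}+\sum_{j\ge1}\Theta^{-j}b_{\sigma_j}=:\Phi_\sigma .
\]
The series converges locally uniformly on $\operatorname{Re}s<2+\delta$, so $\Phi_\sigma$ is analytic there.

Let $s_*<2+\delta$ be so close to $2+\delta$ that $\Theta\le2$ and $b_0<b_1$ at $s_*$. By the greedy expansion in base $\Theta$, the values $\Phi_\sigma(s_*)$ fill the interval $[y_0,y_1]$, where $y_i=\tilde\ell_{\gamma_0}+b_i/(\Theta-1)$. As $s_*\nearrow2+\delta$, we have $\Theta\to1$ and $y_1/y_0\to J(\alpha_1)/J(\alpha_0)>1$. So $\Theta y_0<y_1$ for all $s_*$ in some interval $(s_1,2+\delta)$. Fix such an $s_*$. The interval $[\Theta y_0,y_1]$ is uncountable, so we can find $\sigma$ and $\sigma'$, with $\sigma$ not eventually constant, such that
\[
\Phi_\sigma(s_*)=\Theta(s_*)\,\Phi_{\sigma'}(s_*).
\]

Suppose that some open interval $U\subset(-\infty,2+\delta)$ containing $s_*$ has no exceptional point. For any sequence $\sigma''$, the nodes $\gamma(\sigma'',n)$ and $\gamma(\sigma',n+1)$ lie in different generations. So the difference of their eigenvalues has constant sign on $U$. Divide by $\Theta^n$ and let $n\to\infty$. We find that if $\Phi_{\sigma''}-\Theta\Phi_{\sigma'}$ is positive at $s_*$, it is non-negative on $U$, and if it is negative at $s_*$, it is non-positive on $U$.

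Apply this to the sequence $\sigma''$ obtained from $\sigma$ by changing one $0$ into a $1$, and let the position of the change tend to infinity. This gives $\Phi_\sigma\ge\Theta\Phi_{\sigma'}$ on $U$. Changing a $1$ into a $0$ gives the reverse inequality. By analyticity, $\Phi_\sigma=\Theta\Phi_{\sigma'}$ on all of $(-\infty,2+\delta)$.

Now let $s\to-\infty$. By Lemma \ref{lem:tree}(c), every weight occurring in $b_i$ exceeds $w(\alpha_i\gamma_0)$, so $b_i=o(\Theta\tilde\ell_{\gamma_0})$. Hence $\Phi_\sigma/\tilde\ell_{\gamma_0}$ and $\Phi_{\sigma'}/\tilde\ell_{\gamma_0}$ both tend to $1$. Since $\Theta\to\infty$, this is a contradiction.
\end{proof}

\begin{example}\label{ex:two}
Let $k=1$ and $A=\left(\begin{smallmatrix}3&3\\1&1\end{smallmatrix}\right)$, with vertices $a,b$. Conditions (H) and (I) hold, $\rho=4$, and $x=(\frac34,\frac14)$. By \eqref{eq:p}, $\kappa(a)=\frac{19}{24}$ and $\kappa(b)=\frac38$, and also $\kappa(\emptyset)=\frac38$.

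The loop at $b$, traversed twice, has $J=4x_b^{\delta-1}$. A cycle of length two from $b$ through $a$ has $J=\frac23x_b^{\delta-1}+\frac{22}{19}x_a^{\delta-1}$, which is smaller. So for every $\delta$ the exceptional set is dense in an interval.

Next take $s=\delta$, and let $e$ be a loop at $a$. Then $E_b\subseteq\W_0$ and $E_e\subseteq\W_1$, and \eqref{eq:eig} gives
\[
\frac{\ell_b(\delta)}2=2+\frac83\,4^{3-\delta},\qquad
\frac{\ell_e(\delta)}2=\frac23+\frac{18}{19}\Big(\frac43\Big)^{3-\delta}+\frac{128}{19}\Big(\frac43\,4^{1/\delta}\Big)^{2-\delta}.
\]
At $\delta=1$ these equal $2546/57$ and $2182/57$. As $\delta\searrow0$, the first stays bounded and the second tends to infinity. So there is $\delta\in(0,1)$ for which the value $s=\delta$ is exceptional.
\end{example}

\begin{example}
Without (H), the set $Z$ in Theorem \ref{thm:spectral} cannot always be taken empty. Let $k=1$, with vertices $1,\dots,6$, and let the nonzero entries of $A$ be
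\begin{gather*}
A(1,3)=3,\quad A(3,4)=4,\quad A(2,4)=2,\quad A(4,5)=1,\\
A(5,6)=2,\quad A(6,1)=A(6,2)=162 .
\end{gather*}
This graph is strongly connected, so $\nu_\delta=M$. We have $\rho=6$, and $x$ is proportional to $(1,1,2,3,18,54)$. Let $\gamma$ be a path through the vertices $1,3$, and $\eta$ a path through $2,4,5$.

The branching proper prefixes of $\gamma$ are the root and the vertex $1$. Those of $\eta$ are the root and the vertex $2$. They contribute equally to \eqref{eq:eig}, because $x_1=x_2$ and $(1-p)/\kappa=1$ at both vertices. Moreover $\kappa(\gamma)M[\gamma]=\kappa(\eta)M[\eta]=x_1/4$. Finally, $w(\gamma)=2\cdot6^{-1/\delta}x_1$ and $w(\eta)=18\cdot6^{-2/\delta}x_1$ agree when $\delta=\log6/\log9$. For this $\delta$ we have $\ell_\gamma=\ell_\eta$ identically. Since $E_\gamma\subseteq\W_1$ and $E_\eta\subseteq\W_2$, every $s$ is exceptional.
\end{example}

\end{document}
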